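# AN ELEMENTARY PROOF OF HOMOLOGY GROWTH FOR LINKS

Claude

*Autonomous unpublished manuscript*

> **ABSTRACT.** Silver and Williams proved that torsion in the first homology of the finite abelian branched covers of a link grows at the rate given by the Mahler measure of its Alexander polynomial, provided that the polynomial is nonzero. We give a short, self-contained proof, including the ordinary limit for knots. Two inequalities of linear algebra take the place of algebraic dynamics. The one Diophantine estimate that we need is proved in full.

2020 *Mathematics Subject Classification.* Primary 57K10; secondary 11R06, 11J86.

## 1. Introduction.

When a cyclic branched cover of a knot has finite first homology, the order of that group is a product of values of the Alexander polynomial at roots of unity. C. McA. Gordon [**Go**] raised the question of how fast these orders grow. R. Riley [**Ri**] and F. González-Acuña and H. Short [**GoSh**] answered it with the help of linear forms in logarithms.

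D. Silver and S. Williams [**SiWi**] went on to treat links, and covers whose homology is infinite. They interpreted torsion in terms of periodic points of a $\mathbf Z^d$-action. Their proof rests on the entropy formula of [**LiScWa**] and on Theorem 21.1 of [**Sc**], which in turn uses an estimate of A. O. Gel'fond [**Ge**].

Later work gave stronger results, again from substantial theorems. T. Le [**Le**] allowed the Alexander polynomial to vanish. He uses Theorem 21.1 of [**Sc**], and he gives a second proof of the lower bound from theorems of Bombieri–Zannier and Lawton. J. Raimbault [**Ra**] obtained the lower bound using Fuglede–Kadison determinants, Lawton's theorem and Baker's estimates. V. Dimitrov [**Di**] used the Thue–Siegel–Roth method to obtain a limit along the subgroups $N\mathbf Z^d$.

We prove the theorem of [**SiWi**] without any of these results. Beyond the Wirtinger presentation, we need only linear algebra, Jensen's formula, standard real analysis and the norm of an algebraic integer. The main simplification is Lemma 3.3. Multiplication by a suitable polynomial of Mahler measure $1$ carries the whole homology module into its torsion subgroup, at subexponential cost. Consequently the free part of the homology never has to be studied.

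Several ideas are borrowed. The complex $Q$ of Section 3 is from [**SiWi**]. Bounding torsion by singular values and truncating Riemann sums are standard devices (see [**Le**], [**Ra**]). Le also removes unwanted characters by passing to an ideal of the group ring, although his construction is more elaborate. The use of products of cyclic groups of rapidly increasing order goes back to [**Sc**]. Section 5 is a crude special case of M. Laurent's interpolation determinant method [**La**], with a zero estimate due to Yu. Nesterenko [**LaMiNe**]. No originality is claimed for that method.

## 2. Statement of results.

Let $l=l_1\cup\dots\cup l_d$ be an oriented link in $S^3$. Its meridians give a basis $u_1,\dots,u_d$ of $H_1(S^3-l)=\mathbf Z^d$, and its Alexander polynomial $\Delta$ lies in $\mathcal R_d=\mathbf Z[u_1^{\pm1},\dots,u_d^{\pm1}]$.

For a subgroup $\Lambda\subset\mathbf Z^d$ of finite index, put $G=\mathbf Z^d/\Lambda$ and $n=|G|$. Let $\langle\Lambda\rangle$ be the least Euclidean length of a nonzero vector of $\Lambda$. The order $n_i$ of $u_i$ in $G$ satisfies $n_i\ge\langle\Lambda\rangle$. The branched cover $M_\Lambda$ is obtained from the $G$-cover of the link exterior by filling in solid tori, so that the closed curves lying over meridians bound meridian disks. We write $b_\Lambda$ for the order of the torsion subgroup $TH_1(M_\Lambda)$.

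Let $\mathbf S^d$ be the unit torus in $\mathbf C^d$, with Haar probability measure, and let $\mu_n$ be the group of $n$th roots of unity. A nonzero complex Laurent polynomial $g$ vanishes only on a null subset of $\mathbf S^d$, and
$$m(g)=\int_{\mathbf S^d}\log|g(s)|\,ds$$
is finite [**EvWa**]. The *Mahler measure* of $g$ is $\mathbf M(g)=e^{m(g)}$. Clearly $m(gh)=m(g)+m(h)$. Jensen's formula says that $m(u-\alpha)=\log\max(1,|\alpha|)$. In particular $m(u_i^c-1)=0$ for every $c\ge1$.

**Theorem 2.1.** [**SiWi**] *If $\Delta\neq0$, then*
$$\limsup_{\langle\Lambda\rangle\to\infty}\ \frac1{|\mathbf Z^d/\Lambda|}\log b_\Lambda=\log\mathbf M(\Delta).$$
*For $d=1$ the limit exists.*

We will use the following weak form of Gel'fond's estimate. It is proved in Section 5, independently of the rest of the paper.

**Proposition 2.2.** *Let $\alpha$ be an algebraic number of modulus $1$ that is not a root of unity. Then $|\alpha^n-1|>\exp(-n^{4/5})$ for all large $n$.*

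Some estimate of this kind is unavoidable for knots. The knot $5_2$ has polynomial $2u^2-3u+2$, with zeros $\alpha=(3+i\sqrt7)/4$ and $\bar\alpha$ on the unit circle. By Fox's formula [**Li**, Chapter 9], the homology of its $n$-fold cover has order $2^n|\alpha^n-1|^2$. For this knot, Theorem 2.1 says exactly that $\log|\alpha^n-1|=o(n)$.

## 3. Branched covers and characters.

Choose a Wirtinger presentation $\langle x_0,\dots,x_k\mid r_1,\dots,r_k\rangle$ of the link group, with $k\ge1$ and one redundant relator omitted. Say that $x_j$ is a meridian of $l_{t(j)}$, with $t(0)=1$. Let $P$ be the presentation $2$-complex. The boundary map from $2$-chains to $1$-chains in the maximal abelian cover of $P$ is a $(k+1)\times k$ matrix over $\mathcal R_d$, the Alexander matrix. If $f_j$ is the minor obtained by deleting row $j$, then $\Delta=\gcd(f_0,\dots,f_k)$ (see [**Li**, Chapter 11]).

Let $A$ be the square matrix obtained by deleting row $0$, and put $f=f_0=\det A$. Because $\partial^2=0$, the rows of the Alexander matrix, weighted by $u_{t(j)}-1$, sum to zero. Hence $(u_1-1)f_j=\pm(u_{t(j)}-1)f$. It follows that, up to a unit, $f=\Delta$ if $d=1$ and $f=(u_1-1)\Delta$ if $d\geq2$. In both cases
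$$f\ne0\qquad\text{and}\qquad m(f)=m(\Delta).\tag{3.1}$$

Given $\Lambda$, put $\nu_i=1+u_i+\dots+u_i^{n_i-1}$, and let $N$ be the diagonal matrix with entries $\nu_{t(1)},\dots,\nu_{t(k)}$. Define
$$H=\mathbf Z[G]^k\big/\big(A\,\mathbf Z[G]^k+N\,\mathbf Z[G]^k\big).$$

**Lemma 3.1.** *The torsion subgroup $TH$ has order $b_\Lambda$.*

**Proof.** In the $G$-cover of $P$, the edges over $x_j$ form disjoint circles of length $n_{t(j)}$. Attach a disk to each such circle, for every $j$, and call the result $Q$. These circles represent the closed curves over the meridians, so $H_1(Q)\cong H_1(M_\Lambda)$.

Let $K\subset Q$ be the union of the disks attached for $j=0$. They are disjoint and contain every vertex. Reading off the cells of $Q$ outside $K$ gives $H_1(Q,K)=H$. Since $H_1(K)=0$, the sequence
$$0\to H_1(Q)\to H\to H_0(K)$$
is exact. The last group is free, so the first two have the same torsion. ∎

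The characters of $G$ are the $n$ points of
$$\Omega=\{s\in\mathbf S^d:\ s^v=1\text{ for all }v\in\Lambda\}.$$
Evaluation at these points is an algebra isomorphism $\mathbf C[G]\to\mathbf C^\Omega$, and it is unitary up to a scalar. The group $H$ is the cokernel of the $kn\times2kn$ integer matrix $X$ that represents $(A\ \ N)$. Thus $X$ is unitarily equivalent to the direct sum of the $k\times2k$ blocks $\big(A(s)\ \ N(s)\big)$, $s\in\Omega$. Note that $\nu_i(s)=0$ unless $s_i=1$. The latter happens at $n/n_i$ points of $\Omega$, and there $\nu_i(s)=n_i$.

Let $Z\subset\mathbf S^d$ be the zero set of $f\cdot\prod_i(u_i-1)$, and let $C=1+\max_{s\in\mathbf S^d}\|A(s)\|$, using the operator norm. Define $w=|f|$ off $Z$ and $w=C^k$ on $Z$. The function $w$ does not depend on $\Lambda$.

**Lemma 3.2.** $\displaystyle b_\Lambda\le\prod_{i=1}^d n_i^{\,kn/n_i}\cdot\prod_{s\in\Omega}w(s).$

**Proof.** Let $r$ be the rank of $X$. By the Smith normal form, $b_\Lambda$ is the greatest common divisor of the $r\times r$ minors of $X$. By the Cauchy–Binet formula, the sum of the squares of these minors is the product of the nonzero eigenvalues of $XX^*$. So $b_\Lambda$ is at most the product of the nonzero singular values of $X$, which we compute block by block.

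If $s\notin Z$, then $N(s)=0$ and the block contributes $|f(s)|$. If $s\in Z$, the block has at most $k$ nonzero singular values. Each is at most $\|A(s)\|+\|N(s)\|\le C\prod_{i:\,s_i=1}n_i$, and this bound is at least $1$. Multiplying over $s\in\Omega$ gives the result. ∎

**Lemma 3.3.** *Let $c\ge1$, $\theta=\prod_{i=1}^d(u_i^c-1)$ and $S=\{s\in\Omega:\theta(s)\ne0\}$. Then*
$$b_\Lambda\ge\prod_{s\in S}\frac{|f(s)|}{|\theta(s)|^k}.$$

**Proof.** We may assume that $f$ has no zero in $S$. The space $H\otimes\mathbf C$ is the direct sum of the cokernels of the blocks. The summands with $s\in S$ vanish, and $\theta$ acts as zero on the others. Hence $\theta H\subset TH$.

The ideal $I=\theta\,\mathbf Z[G]$ is a free abelian group, and $I\otimes\mathbf C=\mathbf C^S$. The endomorphisms $A$ and $\theta$ of $I^k$ therefore have determinants $\prod_S f(s)$ and $\prod_S\theta(s)^k$. Putting $F=I^k/AI^k$, we get
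$$|F|=\prod_{s\in S}|f(s)|,\qquad |F/\theta F|\le|I^k/\theta I^k|=\prod_{s\in S}|\theta(s)|^k.$$

Since $(u_i-1)\nu_i=0$ in $\mathbf Z[G]$, we have $\theta N=0$. So multiplication by $\theta$, which maps $\mathbf Z[G]^k$ onto $I^k$, induces a surjection of modules $H\to F$. It maps $\theta H$ onto $\theta F$. Therefore
$$b_\Lambda\ge|\theta H|\ge|\theta F|=|F|\big/|F/\theta F|.\qquad∎$$

## 4. Riemann sums and homology growth.

We compare the products of Section 3 with integrals and then prove Theorem 2.1. An example follows the proof.

**Lemma 4.1.** *Let $\phi:\mathbf S^d\to\mathbf R$ be bounded above, and continuous outside a closed null set. Then*
$$\limsup_{\langle\Lambda\rangle\to\infty}\frac1n\sum_{s\in\Omega}\phi(s)\le\int_{\mathbf S^d}\phi.$$

**Proof.** The average of a monomial $s^v$ over $\Omega$ is $1$ if $v\in\Lambda$ and $0$ otherwise. It equals the integral as soon as $\langle\Lambda\rangle>|v|$. By Weierstrass approximation, averages converge to integrals for all continuous functions, and hence for all Riemann integrable ones. Apply this to $\max(\phi,-R)$, and let $R\to\infty$ using monotone convergence. ∎

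**Lemma 4.2.** *Let $h$ be a nonzero Laurent polynomial in one variable with algebraic coefficients. Let $Y\subset\mathbf C$ be a finite set containing every root of unity at which $h$ vanishes. Then*
$$\lim_{n\to\infty}\frac1n\sum_{\zeta\in\mu_n- Y}\log|h(\zeta)|=m(h).$$

**Proof.** The claim is clear for monomials, and both sides are additive over factors of $h$. So let $h=u-\alpha$. Replacing $Y$ by $\{\alpha\}$ changes the sum by a bounded amount. Now
$$\prod_{\zeta\in\mu_n-\{\alpha\}}|\zeta-\alpha|=\begin{cases}n&\text{if }\alpha^n=1,\\ |\alpha^n-1|&\text{otherwise.}\end{cases}$$
The $n$th root of this number tends to $\max(1,|\alpha|)$. That is immediate if $|\alpha|\ne1$ or if $\alpha$ is a root of unity. In the remaining case it follows from Proposition 2.2. ∎

**Lemma 4.3.** *Let $g$ be a nonzero Laurent polynomial in $d$ variables with algebraic coefficients, and let $\epsilon>0$. There are primes $p_1,\dots,p_d$, all exceeding any prescribed bound, such that $g$ has no zero in $S=\prod_i(\mu_{p_i}-\{1\})$ and*
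$$\sum_{s\in S}\log|g(s)|\ge(m(g)-\epsilon)\,p_1\cdots p_d.$$

**Proof.** For $d=1$, apply Lemma 4.2 with $Y$ consisting of $1$ and the zeros of $g$. For all large primes $p$ we have $\mu_p\cap Y=\{1\}$.

For $d>1$ we use induction. Let $a(u_1,\dots,u_{d-1})$ be the leading coefficient of $g$ as a polynomial in $u_d$. Let $Z'\subset\mathbf S^{d-1}$ be the zero set of $a\cdot\prod_{i<d}(u_i-1)$. Define $\psi=0$ on $Z'$, and
$$\psi(s)=m\big(g(s,\cdot)\big)-\log|a(s)|\qquad(s\notin Z').$$
By Jensen's formula, $\psi(s)$ is the sum of $\log\max(1,|\alpha|)$ over the zeros $\alpha$ of $g(s,\cdot)$. So $\psi$ is nonnegative, and it is continuous off $Z'$. By Fubini's theorem, $\int\psi=m(g)-m(a)$.

Write $S'=\prod_{i<d}(\mu_{p_i}-\{1\})$ and $n'=p_1\cdots p_{d-1}$. Apply Lemma 4.1 to $-\psi$, recalling that $\psi$ vanishes wherever some coordinate is $1$. For all sufficiently large $p_1,\dots,p_{d-1}$ we obtain
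$$\sum_{s\in S'}\psi(s)\ge(m(g)-m(a)-\epsilon)\,n'.$$
By induction we can choose such primes so that, in addition, $a$ has no zero in $S'$ and
$$\sum_{s\in S'}\log|a(s)|\ge(m(a)-\epsilon)\,n'.$$
Adding these inequalities shows that the nonzero polynomial $h(u)=\prod_{s\in S'}g(s,u)$ satisfies $m(h)\ge(m(g)-2\epsilon)n'$. The case $d=1$, applied to $h$, now supplies $p_d$. This proves the lemma with $3\epsilon$ in place of $\epsilon$. ∎

**Proof of Theorem 2.1.** Since $n_i\ge\langle\Lambda\rangle$, each $(\log n_i)/n_i$ tends to $0$. Lemma 3.2 and Lemma 4.1, applied to $\log w$, give
$$\limsup_{\langle\Lambda\rangle\to\infty}\frac1n\log b_\Lambda\le\int\log w=m(f).\tag{4.1}$$

For the reverse inequality, fix $c$ and let $\theta$ and $S$ be as in Lemma 3.3. Apply Lemma 4.1 to the function that equals $\log|\theta|$ where $\theta\ne0$, and $0$ elsewhere. Its integral is $m(\theta)=0$. Hence Lemma 3.3 gives
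$$\frac1n\log b_\Lambda\ge\frac1n\sum_{s\in S}\log|f(s)|-o(1)\qquad\text{as }\langle\Lambda\rangle\to\infty.\tag{4.2}$$

Take $c=1$ and $\Lambda=p_1\mathbf Z\times\dots\times p_d\mathbf Z$. Then $\langle\Lambda\rangle=\min p_i$, and $S$ is the set in Lemma 4.3. That lemma, with $g=f$ and $\epsilon\to0$, gives a sequence with $\langle\Lambda\rangle\to\infty$ along which the right side of (4.2) has lower limit at least $m(f)$. So equality holds in (4.1).

When $d=1$, choose $c$ instead so that $\mu_c$ contains every root of unity at which $f$ vanishes. Then $S=\mu_n-\mu_c$. By Lemma 4.2, the right side of (4.2) tends to $m(f)$ as $n\to\infty$ through all integers. Together with (4.1), this shows that the limit exists.

Finally, $m(f)=\log\mathbf M(\Delta)$ by (3.1). ∎

**Example 4.4.** For the trefoil, $\Delta=u^2-u+1$ and we take $c=6$. When $6$ divides $n$, the cover has homology $\mathbf Z^2$, so $b_\Lambda=1$. On the other hand, $\prod_S|f(s)|=(n/6)^2$. Thus the denominator in Lemma 3.3 cannot be dropped. It does no harm, since $\prod_S|\theta(s)|=(n/6)^6$ grows only polynomially.

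## 5. Gel'fond's estimate.

We form a nonzero determinant from powers of $\alpha$. Arithmetic bounds it from below. If $\alpha$ is very close to a root of unity, then the matrix is very close to one of half the rank, and the lower bound is violated.

Throughout this section $\alpha$ is as in Proposition 2.2. Let $0\le p<q$ be coprime integers, and let $L$ be a positive integer with $L^2\le q$. Consider the points
$$\big(rp/q+j,\ \alpha^r\big),\qquad 0\le r<2L^2,\quad0\le j<L^2.\tag{5.1}$$

**Lemma 5.1.** *No nonzero complex polynomial $\Phi(x,y)$ with $\deg_x\Phi<L^3$ and $\deg_y\Phi<L$ vanishes at all of the points (5.1).*

**Proof.** Suppose that $\Phi=\sum_{b\in B}\Phi_b(x)y^b$ does, where $B\subset\{0,\dots,L-1\}$ is nonempty and each $\Phi_b\neq0$. Put
$$D(x)=\det\big(\alpha^{hb}\,\Phi_b(x+hp/q)\big)_{0\le h<|B|,\ b\in B}.$$
Its coefficient in degree $\sum_b\deg\Phi_b$ is the product of the leading coefficients of the $\Phi_b$ and the Vandermonde determinant $\det(\alpha^{hb})$. This is nonzero because the numbers $\alpha^b$ are distinct. So $D$ is a nonzero polynomial, of degree less than $L^4$.

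Now let $x=rp/q+j$ with $0\le r,j<L^2$. The matrix defining $D(x)$ sends the nonzero vector $(\alpha^{rb})_{b\in B}$ to the vector with entries $\Phi\big((r+h)p/q+j,\ \alpha^{r+h}\big)$, all of which vanish. Hence $D(x)=0$. These $L^4$ values of $x$ are distinct, since $L^2\le q$ and $\gcd(p,q)=1$. This is a contradiction. ∎

**Proof of Proposition 2.2.** Let $\zeta=e^{2\pi ip/q}$ be a root of unity of order $q$, and put $L=\lfloor q^{1/5}\rfloor$. We first show that, for large $q$,
$$|\alpha-\zeta|>e^{-L^4}.\tag{5.2}$$
All implied constants depend only on $\alpha$.

By Lemma 5.1 we can select $L^4$ of the points (5.1), written $(z,\alpha^r)$, so that the square matrix
$$V=\big(z^a\alpha^{rb}\big)$$
is nonsingular. Its rows are indexed by the selected points, and its columns by the pairs $(a,b)$ with $0\le a<L^3$ and $0\le b<L$. Note that $0\le z<3L^2$ and $rb<2L^3$.

*Lower bound.* Multiplying each row by $q^{L^3}$ clears denominators. Hence $q^{L^7}\det V=g(\alpha)$ for an integer polynomial $g$ of degree at most $2L^7$. The absolute values of the coefficients of $g$ sum to at most $(L^4)!\,(3L^2q)^{L^7}$.

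Fix a positive integer $\lambda$ such that $\lambda\alpha$ is an algebraic integer. Then $\lambda^{2L^7}g(\alpha)$ is a nonzero algebraic integer in $\mathbf Q(\alpha)$. Each of its conjugates has modulus at most $\exp O(L^7\log q)$, and its norm has modulus at least $1$. Therefore
$$\log|\det V|\ge-O(L^7\log q).\tag{5.3}$$

*Upper bound.* Suppose that (5.2) fails. Since $\zeta^{rb}=e^{2\pi ibz}$, we have
$$|\alpha^{rb}-e^{2\pi ibz}|\le rb\,|\alpha-\zeta|\le2L^3e^{-L^4}.$$
Let $\kappa=\lfloor L^4/3\rfloor$, and let $E$ be the sum of the first $\kappa$ terms of the exponential series. The real number $2\pi bz$ lies in $[0,20L^3]$. So for large $L$, Taylor's theorem gives
$$|e^{2\pi ibz}-E(2\pi ibz)|\le\frac{(20L^3)^\kappa}{\kappa!}\le\Big(\frac{20eL^3}{\kappa}\Big)^{\kappa}\le e^{-L^4}.$$

Write $V=V'+V''$, where $V'=\big(z^aE(2\pi ibz)\big)$. The entries of $V''$ have modulus at most $\exp(-L^4+O(L^3\log q))$, and those of $V'$ at most $\exp O(L^3\log q)$. Each column of $V'$ lists the values, at the selected $z$, of a polynomial of degree less than $L^3+\kappa\le L^4/2$. Hence $V'$ has rank at most $L^4/2$.

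Expand $\det(V'+V'')$ by linearity in the columns. Of the $2^{L^4}$ resulting determinants, any nonzero one takes at least $L^4/2$ columns from $V''$. Each determinant has $(L^4)!$ terms, so
$$\log|\det V|\le-\tfrac12L^8+O(L^7\log q).$$
Comparing with (5.3) gives $L=O(\log q)$, which is false for large $q$. This proves (5.2).

Given $n$, let $\zeta$ be an $n$th root of unity nearest to $\alpha$, and let $q\le n$ be its order. As $n\to\infty$ we have $\zeta\to\alpha$. This forces $q\to\infty$, because $\alpha$ is not a root of unity. Write $\alpha=\zeta e^{i\tau}$ with $|\tau|\le\pi/n$. For large $n$,
$$|\alpha^n-1|=|e^{in\tau}-1|\ge|e^{i\tau}-1|=|\alpha-\zeta|>\exp(-q^{4/5})\ge\exp(-n^{4/5}).\qquad∎$$

## 6. Conclusion.

Section 5 is needed only for the last sentence of Theorem 2.1. The proof of Lemma 4.3 requires the conclusion of Lemma 4.2 only along some infinite set of primes, and such a set can be found directly, as follows.

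If $p<p'$ are primes, write $1=xp-yp'$ with $0\le x,y<p'$. For $|\alpha|=1$ this gives
$$|\alpha-1|=|\alpha^{xp}-\alpha^{yp'}|\le p'\big(|\alpha^p-1|+|\alpha^{p'}-1|\big).$$
Suppose that $h$ has $\rho$ zeros $\alpha\ne1$ on the unit circle, and take $\rho+1$ consecutive large primes. By Bertrand's postulate their ratios are at most $2^\rho$. The inequality then shows that each such zero satisfies $|\alpha^p-1|<p^{-2}$ for at most one of these primes. So one of the primes satisfies $|\alpha^p-1|\ge p^{-2}$ for all of the zeros at once. This bound can replace Proposition 2.2 in the proof of Lemma 4.2.

We have not treated links with $\Delta=0$, for which the reader should see [**Le**]. Nor does our argument decide whether the limit exists over all $\Lambda$ when $d>1$, as conjectured in [**SiWi**]. The obstacle is the possibility of extremely small nonzero values of $f$ on $\Omega$ (see [**Di**]).
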